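\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\rk}{\mathsf{rk}}
\newcommand{\rkin}{\mathsf{rk}_{\mathsf{in}}}
\newcommand{\tk}{\checkmark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\rt}{\varepsilon}
\newcommand{\ld}[1]{\langle #1 \rangle}
\newcommand{\proofof}[1]{\medskip\noindent\emph{Proof of #1.}}

\begin{document}
\title{A classification of the closure ordinals of the two-way $\mu$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The closure ordinals of the two-way $\mu$-calculus}
\institute{}
\maketitle

\begin{abstract}
We determine the closure ordinals of the two-way modal $\mu$-calculus: they are the ordinals generated from $0$, $1$, $\omega$ and $\omega_1$ by addition and multiplication. In particular, the countable ones are exactly those below $\omega^\omega$, so the lower bound of Milanese and Venema is optimal. We also show that one can decide whether a formula has a closure ordinal, and compute it if it does. The proof uses the trace atoms of Rooduijn and Venema, which describe the detours that are possible against a fixed strategy in the evaluation game. We attach ordinal costs to these detours and combine them with a focus mechanism and a finite pumping game. The results hold for arbitrary nesting of fixed points and extend to guarded fixed point logic.
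\end{abstract}

\section{Introduction}
Kozen's modal $\mu$-calculus~\cite{Kozen} describes recursive properties of transition systems by means of fixed points. The least fixed point of a formula $\varphi(x)$ is reached by iterating $\varphi$ from the empty set, if necessary into the transfinite. The least number of steps that suffices in all models, if there is one, is the \emph{closure ordinal} of $\varphi$. For instance, $p \lor \ld{a}x$ has closure ordinal $\omega$, whereas $[a]x$ has none. Two basic questions are which ordinals arise in this way, and whether the closure ordinal of a formula can be computed.

Czarnecki~\cite{Czarnecki} showed that every ordinal below $\omega^2$ arises. Gouveia and Santocanale~\cite{GS} added $\omega_1$ and proved that closure ordinals are closed under sums. Excluding ordinals has turned out to be harder. Correcting and extending~\cite{AL}, Afshari, Barlucchi and Leigh~\cite{ABL} showed that countable closure ordinals lie below $\omega^2$ when the iterated variables do not occur under further fixed point operators. Niwi\'nski, Parys and Skrzypczak~\cite{NPS} derived this from a dichotomy for monadic second-order logic, and showed that for such formulas it is decidable whether a countable closure ordinal exists.

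Our subject is the \emph{two-way} $\mu$-calculus~\cite{Vardi}, in which every modality has a converse. Here an iteration can run a subroutine and then return to where it left off, which produces larger ordinals. Milanese and Venema~\cite{MilV} proved that every ordinal below $\omega^\omega$ is the closure ordinal of a two-way formula (see also~\cite{AJL}). This left open whether there are any other countable ones. We are not aware of any earlier upper bound for the two-way language. On the algorithmic side, it is known to be decidable whether a formula has a \emph{finite} closure ordinal, even in guarded fixed point logic~\cite{BOW,BCCV}.

We answer both basic questions for the full two-way $\mu$-calculus. Its closure ordinals are precisely the ordinals
\begin{equation}\label{eq:form}
\omega_1^n\cdot\gamma_n+\dots+\omega_1\cdot\gamma_1+\gamma_0
\qquad (n<\omega \text{ and } \gamma_0,\dots,\gamma_n<\omega^\omega),
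\end{equation}
and they can be computed. Thus $\omega_1^2\cdot\omega$ is a closure ordinal, but $\omega^\omega$, $\omega_1+\omega^\omega$ and $\omega_2$ are not.

We start from an idea of Rooduijn and Venema~\cite{RV}, who build on Vardi~\cite{Vardi}. To obtain a cyclic proof system, they split a match of the evaluation game into a one-way path and a number of detours. Each detour is recorded by a \emph{trace atom}, whose meaning is relative to a fixed strategy. Kloibhofer and Venema~\cite{KV} later added priorities to these atoms. For provability it only matters who wins a match. We need to know how long the win takes, and so we estimate the ordinal that is lost when detours are replaced by trace atoms.

The loss is exponential, so these estimates locate the gaps at $\omega^\omega$ and $\omega_1^\omega$ but do not control the lower terms of~\eqref{eq:form}. They cannot even tell whether an iteration is finite. We overcome this by cutting the iteration into blocks, which can be described by a finite annotation of the model. This lets us subtract and divide ordinals, and it reduces every threshold of the form~\eqref{eq:form} to the thresholds $\omega$ and $\omega_1$ for one-way games.

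The resulting conditions must be preserved while another quantity is pumped. We do this with a finite game modelled on Boja\'nczyk's game for limitedness~\cite{Boj}. Games were used for related dichotomies in~\cite{SW,NPS}. Our focus mechanism is named after that of~\cite{MarV,RV}, and its two modes play a role similar to the trunk and reach modes of~\cite{NPS}.

Section~\ref{sec:prelim} translates closure ordinals into ranks in games. Section~\ref{sec:atoms} introduces focus and trace atoms, and Section~\ref{sec:game} the pumping game. The classification is proved in Section~\ref{sec:bounds}, and Section~\ref{sec:conclusion} lists some remaining questions. The longer proofs are given in Appendix~\ref{app:proofs}.

\section{The two-way $\mu$-calculus and its closure ordinals}\label{sec:prelim}
We assume infinitely many propositional variables and actions, where each action $a$ has a converse $\breve a\neq a$ with $\breve{\breve a}=a$. Formulas are given by
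\[
\varphi ::= \bot \mid \top \mid p \mid \overline p \mid \varphi\lor\varphi \mid \varphi\land\varphi \mid \ld{a}\varphi \mid [a]\varphi \mid \mu y\,\varphi \mid \nu y\,\varphi,
\]
where bound variables are not negated. They have their usual meaning in Kripke models in which $R_{\breve a}$ is the converse of $R_a$. We write $\overline\varphi$ for the definable negation.

Let $\varphi(x)$ be a formula in which $x$ is not negated. In every model it defines a monotone map on sets of states, with \emph{stages} $\varphi^0=\emptyset$, $\varphi^{\alpha+1}=\varphi(\varphi^\alpha)$, and unions at limits. The \emph{closure ordinal} of $\varphi$ is the least $\alpha$ such that $\varphi^\alpha=\varphi^{\alpha+1}$ in all models.

Let $\Pol$ be the set of ordinals of the form~\eqref{eq:form}. These are the finite sums of ordinals $\omega_1^m\cdot\omega^n$ with $m,n<\omega$, which gives them finite notations. Equivalently, $\Pol$ is the closure of $\{0,1,\omega,\omega_1\}$ under addition and multiplication.

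\begin{theorem}\label{thm:main}
The set of closure ordinals of two-way formulas is $\Pol$. There is an algorithm that decides whether a given formula has a closure ordinal, and computes it if so.
\end{theorem}

\subsection{Ranks}
We use parity games between $\exists$ and $\forall$ with priorities on the moves (see Appendix~\ref{app:games}). Besides natural numbers there is a priority $\tk$, which counts as odd and as greater than every number. A move of priority $\tk$ is a \emph{tick}.

\begin{definition}
The player $\exists$ wins from $v$ \emph{with budget} $\beta$ if she wins the variant of the game in which she holds an ordinal, initially $\beta$, that she must exchange for a smaller one after each tick. The \emph{rank} $\rk(v)$ is the least such $\beta$, or $\infty$ if there is none. We put $Z^\alpha:=\{v \mid \rk(v)\geq\alpha\}$.
\end{definition}

When $\exists$ follows a winning strategy, her budget is always at least the rank of the current position. We will also use the following facts.
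\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item $\rk(v)<\infty$ iff $\exists$ wins from $v$. Indeed, under a winning strategy no match has infinitely many ticks, so budgets can be assigned by well-founded recursion.
\item $v\in Z^{\alpha+1}$ iff $\forall$ can ensure that either he wins without a tick, or the first tick leads into $Z^\alpha$. This follows from Theorem~\ref{thm:pos}, applied to the game that stops at the first tick. One positional strategy $f_\alpha$ achieves this from all of $Z^{\alpha+1}$, and it stays in $Z^{\alpha+1}$ until the first tick. One positional strategy for $\exists$ prevents it from all other positions.
\item If from $v$ the player $\forall$ can force a win or a visit to $Z^\alpha$, then $v\in Z^\alpha$. If he can force a win or $N$ ticks, then $v\in Z^N$.
\end{enumerate}

For a set $Y$ of positions, let $\rk_Y$ be the rank in the game where every move with target outside $Y$ is replaced by a move of priority $0$ that wins for $\exists$.

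\begin{lemma}\label{lem:restrict}
If $Y\subseteq Z^\alpha$ and $v\in Z^\alpha$, then $\alpha+\rk_Y(v)\leq\rk(v)$. Equality holds if $Y=Z^\alpha$.
\end{lemma}
\begin{proof}
Inside $Z^\alpha$ the budgets of a winning strategy have the form $\alpha+\xi$, and $\exists$ can use $\xi$ in the restricted game. Conversely, let $Y=Z^\alpha$. Then she can replace a budget $\xi$ for the restricted game by $\alpha+\xi$, and change to an optimal strategy once the rank is below $\alpha$. \qed
\end{proof}

The next notion is a partial strategy that can be written down in a model.

\begin{definition}
A \emph{plan} for a player is a pair $(U,F)$, where $U$ is a set of positions and $F$ a set of moves starting in $U$, such that:
\begin{enumerate}
\item $F$ contains some move from each position of this player in $U$, and all moves from each position of the opponent in $U$;
\item every infinite $F$-path is won by this player.
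\end{enumerate}
The plan is \emph{closed} if all moves in $F$ end in $U$.
\end{definition}

By Theorem~\ref{thm:pos}, we have $\rk(v)<\infty$ iff $v\in U$ for some closed $\exists$-plan $(U,F)$.

\begin{lemma}\label{lem:cap}
For every $N\geq1$ there is a $\forall$-plan $(U,F)$ such that each $F$-path from $Z^N$ to a position outside $U$ has at least $N$ ticks.
\end{lemma}
\begin{proof}
Let $U=Z^1$, and let $\forall$ play $f_{n-1}$ at $v$, where $n=\min(\rk(v),N)$. Along $F$ the number $n$ drops only at ticks, and then by at most one. On an infinite path with finitely many ticks it is therefore eventually constant. Such a path eventually follows a single $f_{n-1}$, and so is won by $\forall$. \qed
\end{proof}

\subsection{Automata}
A \emph{$C$-tree} is an unordered tree with labels from a finite set $C$. It grows downwards from its root $\rt$, all nodes have finite depth, and a node may have any set of children. An \emph{automaton} $\A$ has a finite set $Q$ of states, each owned by one of the players, an initial state $q_I$, and finitely many transitions $(q,c,e,c',q',k)$. Here $c,c'\in C$, the direction $e$ is stationary, downward or upward, and $k$ is a priority.

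The game $\A[T]$ has board $Q\times T$. The transition above gives a move of priority $k$ from $(q,s)$ to $(q',t)$ whenever $s$ and $t$ have labels $c$ and $c'$, and $t$ is, according to $e$, the node $s$, a child of $s$, or the parent of $s$. The \emph{rank function} of $\A$ is
\[
\rho(T):=\rk(q_I,\rt).
\]
An automaton without upward transitions is \emph{one-way}, and so is its rank function. An automaton is \emph{normal} if all upward and downward transitions have priority $0$. Adding intermediate states makes any automaton normal without changing ranks. We usually specify an automaton by describing its game. Auxiliary moves then have priority $0$, and all our constructions are effective.

An \emph{expansion} of a $C$-tree adds to its labels a component from a further finite set. A move is determined by its transition and the lower of its two nodes. Hence expansions can describe arbitrary colourings of the positions and moves of $\A[T]$ by finitely many colours, and another automaton can read the colour of a move while following it in either direction. For example, the least rank of a position of a given colour is a rank function: $\exists$ walks to such a position, using priority $1$, and starts $\A$ there.

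We say that $\rho$ \emph{reaches} an ordinal $\alpha$ if $\alpha\leq\rho(T)<\infty$ for some $T$. The \emph{bound} of $\rho$ is the least ordinal that it does not reach, if there is one.

\begin{proposition}\label{prop:translate}
From a formula $\varphi(x)$ one can construct a rank function that has a bound iff $\varphi$ has a closure ordinal, in which case the two are equal.
\end{proposition}
\begin{proof}
Take a finite non-empty set of actions that is closed under converse and contains those of $\varphi$. A label consists of such an action and a valuation of the free variables of $\varphi$ other than $x$. A tree defines a model, in which $sR_at$ and $tR_{\breve a}s$ for each child $t$ of $s$ labelled with $a$. Unravelling a pointed model along these actions gives such a tree, together with a bounded morphism to the model. By induction, bounded morphisms preserve and reflect all stages. So it suffices to consider the roots of trees.

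The evaluation game of $\varphi$ (see e.g.~\cite{RV}) is given by an automaton without ticks. We let this game continue from $(x,s)$ by a tick to $(\varphi,s)$. Adequacy of the evaluation game and (R2) give, by induction on $\alpha$, that $s\in\varphi^\alpha$ iff $\rk(\varphi,s)<\alpha$. \qed
\end{proof}

\section{Focus and trace atoms}\label{sec:atoms}
\subsection{Focus}
We first show how to measure large ranks of a one-way automaton by natural numbers. The idea is to let ticks go uncounted for as long as $\forall$ has only finitely, or only countably, many ways to proceed. Put $\kappa_0=1$, $\kappa_1=\omega$, $\kappa_2=\omega_1$ and $\kappa_3=\infty$. Given an automaton, we write $o$ for an odd number above all its numerical priorities.

\begin{definition}
Let $\A$ be a one-way automaton with rank function $\sigma$, and let $(j,i)$ be one of $(1,0)$, $(2,1)$, $(1,1)$, $(2,2)$. The one-way automaton $\A^{j,i}$, with rank function $\sigma^{j,i}$, simulates $\A$ in phases that are alternately \emph{out of focus} and \emph{in focus}. The first phase is out of focus and has \emph{type} $j$. All later phases out of focus have type $i$.
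\begin{enumerate}
\item Out of focus, $\exists$ decides before each simulated move whether to go into focus. She is forced to do so at once in a phase of type $0$, and otherwise directly after any downward move by $\forall$. Going into focus is the only tick of $\A^{j,i}$.
\item A phase in focus ends with the first simulated tick.
\item Simulated ticks get priority $o$, and so do downward moves in a phase of type $1$. All other simulated moves keep their priority.
\end{enumerate}
\end{definition}

Against a positional winning strategy, a phase of type $1$ is confined to a finite set of positions, and one of type $2$ to a countable set, until $\exists$ is forced into focus. This gives the following estimate.

\begin{lemma}\label{lem:focus}
If $\sigma^{j,i}(T)=n<\omega$, then $\sigma(T)<\kappa_i\cdot n+\kappa_j$.
\end{lemma}

A large value of $\sigma^{j,i}$ need not give an infinite value of $\sigma$ on the same tree. Section~\ref{sec:game} provides a converse in which the tree is allowed to change.

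\subsection{Trace atoms}
A \emph{detour} at a node $s$ is a path that moves from $s$ to a child and ends on its first return to $s$. Relative to a strategy for $\exists$, the \emph{trace atom} $q\leadsto_k p$ says that some guided detour leads from $(q,s)$ to $(p,s)$ and has highest priority $k$. In the next automaton $\exists$ announces the trace atoms of her strategy, and $\forall$ may either use one or check the announcement. This mechanism comes from Walukiewicz's analysis of pushdown games~\cite{Wal}.

Since $q$ will be clear from the context, we represent a set of trace atoms by a set $E$ of pairs $(p,k)$. We put $E/k:=\{(p,k') \mid (p,\max(k,k'))\in E\}$.

\begin{definition}
Let $\A$ be a normal automaton with rank function $\rho$. The one-way automaton $\hA$, with rank function $\widehat\rho$, has main positions $(q,E,s)$ and starts at $(q_I,\emptyset,\rt)$. Its state also stores the label of the parent of $s$, if there is one. At $(q,E,s)$ the owner of $q$ chooses one of the following.
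\begin{enumerate}
\item A stationary move of $\A[T]$, say to $(q',s)$ with priority $k$. The match goes to $(q',E/k,s)$ with priority $k$.
\item An upward move of $\A[T]$, say into the state $p$. The match ends, and $\exists$ wins iff $(p,0)\in E$.
\item A downward transition from $q$ that fits the label of $s$, say into $q'$. Then $\exists$ announces a set $E'$, and the resulting position is a \emph{call}. Now $\forall$ either
\begin{enumerate}
\item \emph{jumps} to $(p,E/k,s)$ with priority $k$, for some $(p,k)\in E'$; or
\item \emph{enters}, after which the owner of $q$ picks a child $t$ that fits the transition and the match goes to $(q',E',t)$.
\end{enumerate}
\end{enumerate}
\end{definition}

A jump costs at most one tick, however expensive the detour was. To recover a budget for $\A[T]$, we add up the costs of the continuations of all unfinished detours. This leads to the following comparison.

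\begin{lemma}\label{lem:summary}
For every tree $T$:
\begin{enumerate}
\item $\widehat\rho(T)\leq\rho(T)\leq\omega^{\widehat\rho(T)}$, where $\omega^\infty=\infty$;
\item if $\widehat\rho^{\,1,1}(T)=n<\omega$, then $\rho(T)<\omega^{n+1}$;
\item if no match of $\A[T]$ has an upward move after a tick, then $\rho(T)=\widehat\rho(T)$.
\end{enumerate}
\end{lemma}

\begin{example}\label{ex:word}
Let $T$ be a single infinite branch with constant label. Let $\forall$ walk down as far as he likes, losing if he never stops, and then return to the root with one tick per step, after which he loses. Then $\rho(T)=\omega$. A one-way game on $T$ is bisimilar to a finite game, so its ranks are finite or $\infty$. Hence $\rho$ is not a one-way rank function, and $\widehat\rho(T)$ is finite.
\end{example}

For finite ranks we will need a second kind of trace atom, which counts the ticks on a single path up to a logarithm. Losses of this kind are familiar from two-way cost automata~\cite{BCKPV}. Let $m(p,p',s)$ be the least number of ticks on a path from $(p,s)$ to $(p',s)$ that stays in the subtree of $s$, or $\infty$ if there is no such path.

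\begin{lemma}\label{lem:count}
For every automaton there are a number $c\geq2$ and a one-way automaton $\mathbb{D}$, with a state $p\leadsto p'$ for each pair of states, such that on every tree $n:=\rk(p\leadsto p',s)$ satisfies $n\leq m(p,p',s)$, and $m(p,p',s)\leq c^n$ if $n$ is finite.
\end{lemma}
\begin{proof}
Assume that the automaton is normal and let $c=|Q|+1$. Each state $p\leadsto p'$ also has a \emph{light} copy. At $(p\leadsto p',s)$ the player $\exists$ proposes a sequence of at most $c$ steps leading from $p$ to $p'$. A step is either a stationary move at $s$, or a pair of a downward and an upward transition, meant to begin and end a detour. She declares each step \emph{heavy} or \emph{light}. A stationary step must be heavy iff it is a tick, and in a light copy all steps must be light. If at least two steps are heavy, $\mathbb{D}$ ticks. Next $\forall$ picks one of the pairs, and loses if there is none. Say that it goes down into $q$ and up from $q'$. Then $\exists$ picks a child $t$ that fits both transitions, and the match continues at $(q\leadsto q',t)$, in the light copy if the step was light. Infinite matches are lost by $\exists$.

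Given a path without repeated positions, $\exists$ describes it truthfully, calling a step heavy iff it contains a tick. The path becomes shorter in every round, and it loses a tick whenever $\mathbb{D}$ ticks. So $n\leq m(p,p',s)$.

Conversely, the tree of matches guided by a winning strategy is well founded. By induction on this tree, a light copy yields a path without ticks, and an ordinary state with finite budget $n$ yields a path with at most $c^n$ ticks. Indeed, either at most one step is heavy, or each of the at most $c$ steps contributes at most $c^{n-1}$ ticks. \qed
\end{proof}

\section{The pumping game}\label{sec:game}
Fix a one-way automaton $\A$, a state $q_0$ and a set $I$ of states. Call a tree \emph{$N$-good} if $\rk(q_0,\rt)<\infty$ and $\rk(q,\rt)\geq N$ for all $q\in I$. We define a game that tests whether there are $N$-good trees for every $N<\omega$.

We expand the labels so that they describe two pairs $(U_\exists,F_\exists)$ and $(U,F)$, which are meant to be a closed $\exists$-plan and a $\forall$-plan. The requirements on paths that move down infinitely often concern only the sequence of labels on an infinite branch. We call such a sequence \emph{correct} if it meets them. All other requirements concern only the label $c$ of a node and the set $S$ of labels of its children. We call $(c,S)$ \emph{coherent} if it meets those.

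In the game $\mathcal{G}$, the players Builder and Critic construct a labelled branch $s_0s_1\cdots$. Builder first chooses a label $c_0$ according to which $(q_0,s_0)\in U_\exists$. Round $n$ goes as follows.
\begin{enumerate}
\item Critic \emph{selects} a set of $F$-moves whose targets lie at $s_n$.
\item Builder chooses a set $S$ such that $(c_n,S)$ is coherent.
\item Critic chooses the label $c_{n+1}\in S$ of $s_{n+1}$.
\end{enumerate}
A \emph{selected path} starts at some $(q,s_0)$ with $q\in I$ and consists of zero or more selected moves. Builder loses as soon as a selected path ends outside $U$, and a player who is stuck loses. Builder wins an infinite match iff $c_0c_1\cdots$ is correct or some selected path has infinitely many ticks.

After a selection, the rules depend only on the current label and on the set of states in which selected paths reach the current node. So $\mathcal{G}$ is played on a finite graph. Its winning condition is definable in monadic second-order logic, and hence $\omega$-regular. Thus Theorem~\ref{thm:bl} applies.

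A winning strategy for Critic with finite memory bounds $N$. A winning strategy for Builder, on the other hand, can be played against a Critic who attaches an ordinal \emph{demand} $d(v)$ to each position. At a tick the demand drops to a member of a finite set $H(s)$, and these sets are made to grow in all possible ways.

\begin{lemma}\label{lem:pump}
Builder wins $\mathcal{G}$ iff there are $N$-good trees for all $N$. In that case, for all ordinals $(\delta_q)_{q\in I}$ there is a tree with $\rk(q_0,\rt)<\infty$ that carries a $\forall$-plan $(U,F)$, finite sets of ordinals $H(s)$ and ordinals $d(v)$ such that:
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item $\delta_q\in H(\rt)$ and $d(q,\rt)\geq\delta_q$ for $q\in I$, and $H(s)\subseteq H(t)$ if $t$ is a child of $s$.
\item If $d(v)>0$, then $v\in U$. Let an $F$-move lead from a position $v$ at $s$ to $w$. If it is not a tick, then $d(w)\geq d(v)$. If it is a tick, then $d(w)\geq\xi$ for all $\xi\in H(s)$ with $\xi<d(v)$.
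\item Let $\xi<\gamma\in H(s)$. If $\gamma$ is finite, then $\xi\in H(s)$. If $\gamma$ is countable, then every infinite branch through $s$ has a node $t$ with $\xi\in H(t)$. In any case, for each downward $F$-move from a position at $s$ there is an $F$-move by the same transition to a child $t$ with $\xi\in H(t)$.
\end{enumerate}
\end{lemma}

We apply this lemma to several automata of the form $\A^{j,i}$ at once.

\begin{definition}
A class of trees is \emph{basic} if it is defined by finitely many conditions of the forms $\sigma<\infty$, $\sigma\geq\omega$ and $\sigma\geq\omega_1$, where each $\sigma$ is a one-way rank function. A class is \emph{tame} if it consists of the trees that have an expansion in some given basic class.
\end{definition}

Tame classes are closed under intersection, since expansions can be combined. They are also closed under adding and forgetting components of the labels. A rank function is \emph{unbounded} on a class $K$ if for every $N<\omega$ it is at least $N$ on some tree in $K$.

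Out of focus, $\forall$ can use (P3) to wait until any ordinal that he needs has appeared in $H$. In this way the demands become lower bounds on actual ranks, and we obtain the following.

\begin{proposition}\label{prop:tame}
Let $K$ be tame, let $\sigma$ be a one-way rank function and let $i\in\{1,2\}$.
\begin{enumerate}
\item It is decidable whether $K$ is empty, and whether $\sigma^{i,i}$ is unbounded on $K$.
\item If $\sigma^{i,i}$ is unbounded on $K$, then for every ordinal $\delta<\kappa_{i+1}$ there is a $T\in K$ with $\sigma(T)\geq\delta$.
\end{enumerate}
\end{proposition}

\section{Upper and lower bounds}\label{sec:bounds}
We now prove Theorem~\ref{thm:main}. For the upper bound we show that the class defined by $\pi\leq\rho<\infty$ is tame, for every rank function $\rho$ and every $\pi\in\Pol$. For the lower bound we show that closure ordinals can be added and multiplied.

\subsection{Blocks}
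Fix an automaton $\A$ with rank function $\rho$. From now on, a \emph{colouring} of $\A[T]$ \emph{marks} some positions, and declares each move to be \emph{inner}, \emph{rising} or \emph{falling}. An \emph{inner descendant} of a position is one reachable from it by zero or more inner moves.

A family of disjoint non-empty intervals $(\alpha,\lambda]$ of ordinals \emph{induces} a colouring. The \emph{block} of $(\alpha,\lambda]$ consists of the positions whose rank lies in this interval, and those of rank $\lambda$ are marked. A move from the block is inner if it stays in the block, and rising if it leads to a rank above $\lambda$. All other moves of the game are falling.

Pumping does not preserve the property of being induced. We therefore define two games that give lower bounds on ranks for arbitrary colourings.

\begin{definition}
The \emph{inner game}, with rank $\rkin$, is obtained from $\A[T]$ by replacing rising and falling moves by moves of priority $0$ that win for $\forall$ and for $\exists$, respectively.

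The \emph{outer game} for a set $X$ of positions has the modes \emph{free}, \emph{locked} and \emph{probing}.
\begin{enumerate}
\item In the free and locked modes the players make the moves of $\A[T]$. Its ticks get priority $o$ and lead to the free mode.
\item In the free mode, at a position in $X$, the player $\forall$ may start a probe before the next move is made.
\item In a probe $\exists$ makes all moves, with priority $1$. She may follow an inner move, or follow a rising move into the locked mode.
\end{enumerate}
We write $\Psi(X)$ for the set of positions from which $\forall$ wins, starting in the free mode.
\end{definition}

The locked mode guarantees that a tick of $\A[T]$ separates any two probes. This is what makes it sound to count rising moves as wins for $\forall$ in the inner game.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item For any colouring, if $\rkin\geq\xi$ on $X$ and all inner descendants of members of $X$ lie in $Z^\alpha$, then $\Psi(X)\subseteq Z^{\alpha+\xi}$.
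\item Suppose that the colouring is induced and that $(\alpha,\lambda]$ is one of its intervals, with $\lambda=\alpha+1+\xi$. Let $X$ be the set of positions of rank $\lambda$. Then $\rkin\geq\xi$ on $X$, and $Z^\lambda\subseteq\Psi(X)$.
\end{enumerate}
\end{lemma}

We can now take thresholds apart. It will be important that the rank functions below do not depend on the ordinals.

\begin{lemma}\label{lem:split}
From $\rho$ one can construct rank functions $\rho_1,\dots,\rho_4$ on expanded trees such that for all $T$, all ordinals $\alpha,\beta$ and $\kappa\in\{\omega,\omega_1\}$:
\begin{enumerate}
\item $\rho(T)\geq\alpha+\beta$ iff some expansion of $T$ satisfies $\rho_1\geq\alpha$ and $\rho_2\geq\beta$;
\item $\rho(T)\geq\kappa\cdot\beta$ iff some expansion of $T$ satisfies $\rho_3\geq\kappa$ and $\rho_4\geq\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1 the expansion describes a set $Y$ of positions. Let $\rho_1$ be the least rank in $Y\cup\{(q_I,\rt)\}$, let $\rho_2=\rk_Y(q_I,\rt)$, and apply Lemma~\ref{lem:restrict}.

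For item 2 the expansion describes a colouring, and $\rho_3$ is the least value of $\rkin$ at a marked position. Take the outer game for the set of marked positions, and give $\exists$ the extra option of leaving a probe for the free mode at the current position. This option is the only tick. Let $r(v)$ be the rank of $v$ in the free mode, and let $\rho_4=r(q_I,\rt)$. Write $X_\gamma$ for the set of marked positions all of whose inner descendants satisfy $r\geq\gamma$. By (R2),
\[
r(v)\geq\gamma+1 \quad\text{iff}\quad v\in\Psi(X_\gamma).
\]
Suppose that $\rho_3\geq\kappa$. Then $r(v)\geq\beta$ implies $\rk(v)\geq\kappa\cdot\beta$, by induction on $\beta$. The zero and limit cases are trivial, and the case $\beta=\gamma+1$ is Lemma~\ref{lem:blocks}(1) with $X=X_\gamma$, $\alpha=\kappa\cdot\gamma$ and $\xi=\kappa$.

Conversely, take the colouring induced by all intervals $(\kappa\cdot\gamma,\kappa\cdot(\gamma+1)]$. As $1+\kappa=\kappa$, Lemma~\ref{lem:blocks}(2) gives $\rho_3\geq\kappa$. Moreover $\rk(v)\geq\kappa\cdot\beta$ implies $r(v)\geq\beta$, again by induction. For $\beta=\gamma+1$, the induction hypothesis puts all positions of rank $\kappa\cdot\beta$ in $X_\gamma$, so $v\in\Psi(X_\gamma)$ by Lemma~\ref{lem:blocks}(2). \qed
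\end{proof}

By Lemma~\ref{lem:summary}(1), the conditions $\rho<\infty$ and $\rho\geq\omega_1$ are equivalent to the same conditions on $\widehat\rho$. Example~\ref{ex:word} shows that this fails for $\rho\geq\omega$. Here we use finite blocks of increasing length. In a probe $\exists$ may claim that the block is short. She then walks to the highest point of a short path through the block, from where Lemma~\ref{lem:count} measures the path without any upward moves.

\begin{lemma}\label{lem:omega}
For every rank function $\rho$, the class defined by $\rho\geq\omega$ is tame.
\end{lemma}

\begin{proposition}\label{prop:poly}
For every rank function $\rho$ and every $\pi\in\Pol$, the classes defined by $\rho<\infty$ and by $\rho\geq\pi$ are tame, effectively in $\rho$ and $\pi$.
\end{proposition}
\begin{proof}
We have dealt with $\rho<\infty$ and with $\pi\in\{\omega,\omega_1\}$, and $\pi=0$ is trivial. The case $\pi=1$ reduces to $\pi=\omega$ by letting every tick win for $\forall$. By Lemma~\ref{lem:split}, the set of those $\pi$ for which the claim holds for all $\rho$ is closed under sums, and under multiplication by $\omega$ and $\omega_1$ on the left. So it includes $\Pol$. \qed
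\end{proof}

\subsection{The upper bound}
\begin{proposition}\label{prop:upper}
It is decidable whether a rank function $\rho$ has a bound. If it has one, then the bound belongs to $\Pol$ and can be computed.
\end{proposition}
\begin{proof}
Let $K$ be the tame class defined by $\rho<\infty$. By Proposition~\ref{prop:tame} we can decide whether $\widehat\rho^{\,2,2}$ is unbounded on $K$. If it is, then $\rho$ reaches every ordinal, because $\rho\geq\widehat\rho$. If not, then Lemma~\ref{lem:focus} gives an $n$ with $\widehat\rho<\omega_1\cdot n$ on $K$. By Lemma~\ref{lem:summary}(1), $\rho$ then has a bound $\theta\leq\omega^{\omega_1\cdot n}=\omega_1^n$.

In the second case, write $\theta=\omega_1^n\cdot\gamma_n+\dots+\gamma_0$ with countable coefficients. Suppose that $\theta\notin\Pol$. Let $m$ be the greatest index with $\gamma_m\geq\omega^\omega$, and let $\pi\in\Pol$ be the sum of the terms with a higher index. Apply Lemma~\ref{lem:split}(1) once and Lemma~\ref{lem:split}(2) $m$ times. With Proposition~\ref{prop:poly} this gives a tame class $L$ and a rank function $\sigma$ such that, for all ordinals $\gamma$,
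\[
\rho \text{ reaches } \pi+\omega_1^m\cdot\gamma
\quad\text{iff}\quad
\sigma(T)\geq\gamma \text{ for some } T\in L.
\]
For each $k<\omega$ we have $\pi+\omega_1^m\cdot\omega^k<\theta$, so both sides hold for $\gamma=\omega^k$. By Lemma~\ref{lem:summary}(2), $\widehat\sigma^{1,1}$ is unbounded on $L$. Since $\sigma\geq\widehat\sigma$, Proposition~\ref{prop:tame}(2) shows that both sides hold for all countable $\gamma$. But $\pi+\omega_1^m\cdot(\gamma_m+1)>\theta$, a contradiction.

It remains to compute $\theta$. For $\pi\in\Pol$ we can decide whether $\rho$ reaches $\pi$, that is, whether $\pi<\theta$, by Propositions~\ref{prop:poly} and~\ref{prop:tame}(1). We can also decide whether $\pi\leq\theta$. This is clear unless $\pi$ is a limit. For that case add a new label $\#$, which the transitions of $\A$ do not mention. Let $\forall$ move from a root labelled $\#$ to a child with an old label and start $\A$ there; if he cannot, he loses. The values of the resulting rank function are the suprema of sets of values of $\rho$. So it reaches the limit $\pi$ iff $\pi\leq\theta$. Now enumerate $\Pol$ until $\theta$ is found. \qed
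\end{proof}

\subsection{The lower bound}
The ordinals $0$, $1$ and $\omega$ are the closure ordinals of $\bot$, $\top$ and $p\lor\ld{a}x$. By~\cite{GS}, some formula without converse modalities has closure ordinal $\omega_1$. Closure under sums was shown there for one-way formulas, and the powers of $\omega$ were obtained in~\cite{MilV}. We need general products. For these, each step of one iteration starts a complete run of another, and a converse modality lets the second iteration see when to begin.

\begin{proposition}\label{prop:lower}
If $\alpha$ and $\beta$ are closure ordinals, then so is $\alpha+\beta$. If $\alpha$ is infinite, then so is $\alpha\cdot\beta$.
\end{proposition}

Hence every member of $\Pol$ is a closure ordinal. Together with Propositions~\ref{prop:translate} and~\ref{prop:upper}, this proves Theorem~\ref{thm:main}.

Since Proposition~\ref{prop:upper} concerns arbitrary two-way automata, it also applies to the guarded fixed point logic of Gr\"adel and Walukiewicz~\cite{GW}. By a \emph{guarded induction} we mean a formula $G(\bar x)\land\psi(X,\bar x)$ of this logic over a relational signature, where the guard $G$ is an atom containing all of $\bar x$, and the relation variable $X$ has arity $|\bar x|$ and occurs only positively and never as a guard. Stages and closure ordinals are defined as before, over all structures.

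\begin{corollary}\label{cor:guarded}
Theorem~\ref{thm:main} also holds for guarded inductions.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}
We have classified the closure ordinals of the two-way $\mu$-calculus and of guarded fixed point logic, and shown how to compute them. In particular, it is decidable whether an induction in these logics always closes within $\omega$ steps, or within some fixed countable number of steps.

We have not determined the complexity of these problems. Our algorithm finds the closure ordinal by enumeration, and it would be useful to bound its exponents and coefficients in terms of the size of the formula.

One may also ask what happens when graded modalities are added. The pumping game relies on copying children freely, and a counting formula can detect such copies. Finally, the infinitary calculus of~\cite{AJL} reasons with ordinal approximations of fixed points. It would be interesting to know whether the trace atoms of~\cite{RV}, equipped with weights as in Lemma~\ref{lem:summary}, yield a cyclic calculus for deriving bounds on closure ordinals.

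\appendix
\section{Parity games}\label{app:games}
A \emph{game} is a directed graph, possibly with parallel edges, whose vertices are divided between two players. The vertices are \emph{positions}, the edges are \emph{moves}, and the paths are \emph{matches}. The owner of the current position chooses the next move, and loses if there is none. In a \emph{parity game} the moves carry priorities from a finite set, and $\exists$ wins an infinite match iff the highest priority that occurs infinitely often is even.

A \emph{strategy} chooses a move on the basis of the match so far, and a match that follows it is \emph{guided} by it. A strategy is \emph{positional} if it uses only the current position. It has \emph{finite memory} if it uses only the current position and the state of a deterministic finite automaton that reads the match.

\begin{theorem}[\cite{EJ,Mos}]\label{thm:pos}
In every parity game each player has a positional strategy such that, from every position, one of these two strategies is winning.
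\end{theorem}

\begin{theorem}[\cite{BL}]\label{thm:bl}
In a game on a finite graph with an $\omega$-regular winning condition, from every position one of the players has a winning strategy with finite memory. This player can be computed.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{ABL} Afshari, B., Barlucchi, G., Leigh, G.E.: The limit of recursion in state-based systems. In: FICS 2024. EPTCS (2025), arXiv:2511.02594
\bibitem{AJL} Afshari, B., J\"ager, G., Leigh, G.E.: An infinitary treatment of full mu-calculus. In: WoLLIC 2019. LNCS, vol.~11541. Springer (2019)
\bibitem{AL} Afshari, B., Leigh, G.E.: On closure ordinals for the modal mu-calculus. In: CSL 2013. LIPIcs, vol.~23, pp. 30--44 (2013)
\bibitem{BCCV} Benedikt, M., ten Cate, B., Colcombet, T., Vanden Boom, M.: The complexity of boundedness for guarded logics. In: LICS 2015. IEEE (2015)
\bibitem{BCKPV} Blumensath, A., Colcombet, T., Kuperberg, D., Parys, P., Vanden Boom, M.: Two-way cost automata and cost logics over infinite trees. In: CSL-LICS 2014. ACM (2014)
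\bibitem{BOW} Blumensath, A., Otto, M., Weyer, M.: Decidability results for the boundedness problem. Log. Methods Comput. Sci. \textbf{10}(3) (2014)
\bibitem{Boj} Boja\'nczyk, M.: Star height via games. In: LICS 2015. IEEE (2015)
\bibitem{BL} B\"uchi, J.R., Landweber, L.H.: Solving sequential conditions by finite-state strategies. Trans. Amer. Math. Soc. \textbf{138}, 295--311 (1969)
\bibitem{Czarnecki} Czarnecki, M.: How fast can the fixpoints in modal $\mu$-calculus be reached? In: FICS 2010 (2010)
\bibitem{EJ} Emerson, E.A., Jutla, C.S.: Tree automata, mu-calculus and determinacy. In: FOCS 1991, pp. 368--377. IEEE (1991)
\bibitem{GS} Gouveia, M.J., Santocanale, L.: $\aleph_1$ and the modal $\mu$-calculus. Log. Methods Comput. Sci. \textbf{15}(4) (2019)
\bibitem{GHO} Gr\"adel, E., Hirsch, C., Otto, M.: Back and forth between guarded and modal logics. ACM Trans. Comput. Log. \textbf{3}(3), 418--463 (2002)
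\bibitem{GW} Gr\"adel, E., Walukiewicz, I.: Guarded fixed point logic. In: LICS 1999, pp. 45--54. IEEE (1999)
\bibitem{KV} Kloibhofer, J., Venema, Y.: Interpolation for the two-way modal $\mu$-calculus. In: LICS 2025. IEEE (2025), arXiv:2505.12899
\bibitem{Kozen} Kozen, D.: Results on the propositional $\mu$-calculus. Theor. Comput. Sci. \textbf{27}, 333--354 (1983)
\bibitem{MarV} Marti, J., Venema, Y.: A focus system for the alternation-free $\mu$-calculus. In: TABLEAUX 2021. LNCS, vol.~12842. Springer (2021)
\bibitem{MilV} Milanese, G.C., Venema, Y.: Closure ordinals of the two-way modal $\mu$-calculus. In: WoLLIC 2019. LNCS, vol.~11541. Springer (2019)
\bibitem{Mos} Mostowski, A.W.: Games with forbidden positions. Tech. Rep.~78, University of Gda\'nsk (1991)
\bibitem{NPS} Niwi\'nski, D., Parys, P., Skrzypczak, M.: A dichotomy theorem for ordinal ranks in MSO. Log. Methods Comput. Sci. \textbf{22}(3) (2026), arXiv:2501.05385
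\bibitem{RV} Rooduijn, J., Venema, Y.: Focus-style proofs for the two-way alternation-free $\mu$-calculus. In: WoLLIC 2023. Springer (2023), arXiv:2307.01773
\bibitem{SW} Skrzypczak, M., Walukiewicz, I.: Deciding the topological complexity of B\"uchi languages. In: ICALP 2016. LIPIcs, vol.~55 (2016)
\bibitem{Vardi} Vardi, M.Y.: Reasoning about the past with two-way automata. In: ICALP 1998. LNCS, vol.~1443, pp. 628--641. Springer (1998)
\bibitem{Wal} Walukiewicz, I.: Pushdown processes: Games and model-checking. Inf. Comput. \textbf{164}(2), 234--263 (2001)
\end{thebibliography}

\section{Proofs}\label{app:proofs}

\proofof{Lemma~\ref{lem:focus}}
Let $\exists$ play $\A^{j,i}[T]$ with initial budget $n$, lowering it by one at each tick. While her budget is $m$, she uses the positional strategy of (R2) for the complement of $Z^{m+1}$. Omitting the auxiliary moves gives a winning strategy in $\A[T]$, since an infinite guided match has a last phase, in which the priority $o$ occurs only finitely often.

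Consider a phase out of focus, of type $h$. Let $R$ be the graph of the positions that guided moves can reach within this phase, leaving out those at which $\exists$ is forced into focus. If $h=0$, then $R$ is empty. Otherwise $R$ is finitely branching, because it contains one move from each position of $\exists$ at most, and only stationary moves of $\forall$. So $R$ is countable. No path in $R$ has infinitely many simulated ticks. If $h=1$, no path has infinitely many downward moves either. Then every path visits finitely many positions, and $R$ is finite by K\H{o}nig's Lemma.

By well-founded recursion we can therefore assign an ordinal $r<\kappa_h$ to each position of the phase, with $r=0$ at the positions left out, such that $r$ never increases, decreases at simulated ticks and, if $h=1$, also decreases at downward moves.

Now consider the ordinal that equals $\kappa_i\cdot m+r$ out of focus and $\kappa_i\cdot(m+1)$ in focus. Going into focus lowers $m$ and so does not increase it. A simulated tick out of focus lowers $r$, and a simulated tick in focus starts a phase in which $r<\kappa_i$. So this ordinal serves as a budget in $\A[T]$. Its initial value is below $\kappa_i\cdot n+\kappa_j$. \qed

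\proofof{Lemma~\ref{lem:summary}}
We first show that $\widehat\rho(T)\leq\rho(T)$. Let $g$ be a winning strategy with budgets for $\exists$ in $\A[T]$. At a main position $(q,E,s)$ of $\hA[T]$ she maintains a $g$-guided match $\mathcal{M}$ ending in $(q,s)$, with the following property. Whenever a $g$-guided continuation of $\mathcal{M}$ first leaves the subtree of $s$ in the state $p$, and has highest priority $k$ up to that point, then $(p,k)\in E$.

She takes her choices and budgets from $g$, and appends stationary moves to $\mathcal{M}$. An upward move wins for her, by the property. For a downward transition she announces all $(p,k)$ such that some $g$-guided continuation of $\mathcal{M}$ is a detour that starts with this transition, ends in the state $p$ and has highest priority $k$. If $\forall$ jumps, she appends such a detour. If he enters, she appends the downward move. In all cases the property is preserved. Each tick of $\hA[T]$ adds a tick to $\mathcal{M}$, so her budget decreases. An infinite match has the same highest recurring priority as the limit of $\mathcal{M}$. So she wins.

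For the upper bounds, let $g$ be a winning strategy for $\exists$ in $\hA[T]$. Suppose that the finite $g$-guided matches carry ordinal \emph{weights} $w$ that never increase and that decrease at ticks. For a match $c$ ending in a call, let $J(c)$ be the largest weight after a jump of priority $\tk$, or $0$ if there is no such jump. Suppose also that
\begin{equation}\label{eq:weight}
J(c)+w(e)\leq w(c)
\end{equation}
whenever $e$ is a guided extension of $c$ by entering and moving to a child. We claim that $\rho(T)$ is at most the initial weight.

While playing $\A[T]$, the player $\exists$ maintains a $g$-guided \emph{summary} of the match, in which the finished detours are replaced by jumps. Her choices are those of $g$. Stationary moves are copied. A downward move is copied as a call that $\forall$ enters. Now consider an upward move into $p$ that finishes a detour with highest priority $k$. Let $E'$ be the set announced at the corresponding call. The current set is $E'/k$, and it contains $(p,0)$ because $g$ is winning. So $(p,k)\in E'$, and she cuts the summary back to that call and appends the jump $(p,k)$.

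She is never stuck. In an infinite match every finished detour lies in a maximal one. Replacing the maximal ones by jumps gives an infinite $g$-guided match with the same highest recurring priority. So her strategy is winning.

Let $c_1,\dots,c_l$ be the calls of the unfinished detours, outermost first, let $w$ be the weight of the current summary, and put
\[
b:=J(c_1)+\dots+J(c_l)+w.
\]
Stationary moves do not increase $b$, and ticks decrease it. Downward moves do not increase it, by~\eqref{eq:weight}. Neither does an upward move that finishes a detour containing a tick, since the new weight is at most $J(c_l)$. After a detour without ticks, $b$ is at most what it was before that detour. Hence the values of $b$ directly after the successive ticks form a decreasing sequence below the initial weight. They serve as budgets, which proves the claim.

For item 1, take a strategy with budgets and the weight $\omega^\beta$, where $\beta$ is the current budget. Then $J(c)<\omega^\beta$ and $w(e)\leq\omega^\beta$, which gives~\eqref{eq:weight}.

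For item 2, apply the proof of Lemma~\ref{lem:focus} to $\hA$. It gives a winning strategy in $\hA[T]$ with natural numbers $m$ and $r$, which we read off after each decision about the focus. Take the weight $\omega^m\cdot2^r$ out of focus and $\omega^{m+1}$ in focus. It never increases, and it decreases at ticks. At a call in focus, \eqref{eq:weight} holds as before. At a call out of focus it is trivial if no jump is a tick. Otherwise $r\geq1$, and both such a jump and the downward move after entering leave a weight of at most $\omega^m\cdot2^{r-1}$. So~\eqref{eq:weight} holds again. The initial weight is below $\omega^{n+1}$.

For item 3, no finished detour contains a tick. The proof of the claim then works with $0$ in place of every $J(c)$ and with the budgets as weights. \qed

\proofof{Lemma~\ref{lem:pump}}
Suppose that there are $N$-good trees for all $N$, but Builder does not win. By Theorem~\ref{thm:bl}, Critic has a winning strategy with finite memory. Take an $N$-good tree for a large $N$. Expand it by a closed $\exists$-plan containing $(q_0,\rt)$ and by the $\forall$-plan of Lemma~\ref{lem:cap}. Let Builder follow this tree, always playing the set of labels of the children of the current node. She is never stuck, and all infinite branches are correct. So she loses in some round $l$ because a selected path ends outside $U$.

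Choose such a path without repeated positions. It has at least $N$ ticks, and at most $|Q|$ of its moves end at any one node. So there are at least $N/|Q|-1$ indices $n<l$ such that one of its ticks ends at $s_n$. For each of them we record four things directly after the selection in round $n$: the label $c_n$, the set of states in which selected paths reach $s_n$, the memory of Critic, and the state from which our path leaves $s_n$. If $N$ is large enough, two indices $n<n'$ have the same record. Let Builder repeat her moves between these two moments forever. Critic then repeats his as well, no selected path leaves $U$, and some selected path has infinitely many ticks. So Builder wins, a contradiction.

Now suppose that Builder has a winning strategy, and let $\theta$ be an infinite ordinal with $\delta_q\leq\theta$ for all $q\in I$. We build a tree whose branches are matches guided by this strategy. The root gets her initial label. If she plays $S$ at a node $s$, then $s$ gets a child $t_{c,\xi}$ with label $c$ for every $c\in S$ and every $\xi<\theta$.

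Fix an enumeration of the members of each countable ordinal. Each $H(t)$ is the least set that has the following elements and whose finite ordinals form an initial segment. The set $H(\rt)$ contains $0$ and all $\delta_q$. For a child $t=t_{c,\xi}$ of $s$ at depth $n$, the set $H(t)$ contains $\xi$, the members of $H(s)$, and the first $n$ members in the enumeration of each countable $\gamma\in H(s)$. These sets are finite, and (P3) holds.

It remains to give the selections of Critic. An $F$-path from $(q,\rt)$ with $q\in I$ has a \emph{value}, which is initially $\delta_q$. A tick from a position at $s$ replaces a positive value by the largest smaller member of $H(s)$, and otherwise the value is unchanged. Let $d(v)$ be the largest value of such a path to $v$, or $0$ if there is none. For $v$ at $t$ all values lie in $H(t)$, so this maximum exists. It depends only on the branch up to $t$, because $\A$ is one-way. Critic selects an $F$-move from $v$ to $w$ iff $d(v)\geq d(w)>0$, where the first inequality has to be strict for a tick.

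Every position with positive demand ends a selected path. Otherwise, on a finite branch, take a counterexample with the largest demand $\gamma$ and a path to it with value $\gamma$. Let $w$ be the first position on this path that does not end a selected path. It is not the starting position, and $d(w)=\gamma$ by maximality. Its predecessor has demand at least $\gamma$, and more than $\gamma$ if the move to $w$ is a tick. So this move is selected, a contradiction.

Since Builder's strategy is winning, all positions with positive demand therefore lie in $U$. The rest of (P1) and (P2) holds by construction. No selected path has infinitely many ticks, as the demands would decrease forever. So all infinite branches are correct. Since all nodes are coherent, the labels describe a closed $\exists$-plan and a $\forall$-plan, and $\rk(q_0,\rt)<\infty$.

Finally, if all $\delta_q$ equal $N$, then $F$-paths from $(q,\rt)$ with fewer than $N$ ticks stay in $U$. By (R3) the tree is then $N$-good. \qed

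\proofof{Proposition~\ref{prop:tame}}
By passing to expansions we may assume that $K$ is basic. Merge its conditions of the form $\tau<\infty$ into one, by letting $\forall$ choose between them in a state $q_0$. Replace each condition $\tau\geq\omega$ by the automaton for $\tau^{1,0}$, and each condition $\tau\geq\omega_1$ by the automaton for $\tau^{2,1}$. For the statements about $\sigma$, also add the automaton for $\sigma^{i,i}$. Take the disjoint union of all these automata, and let $I$ consist of the initial states other than $q_0$.

By Lemma~\ref{lem:focus}, the functions $\tau^{1,0}$ and $\tau^{2,1}$ take no finite value on $K$. So if $K$ is non-empty, respectively if $\sigma^{i,i}$ is unbounded on $K$, there are $N$-good trees for all $N$.

Conversely, suppose that there are $N$-good trees for all $N$. Apply Lemma~\ref{lem:pump} with the demand $\omega$ for each $\tau^{1,0}$, the demand $\omega_1$ for each $\tau^{2,1}$, and any infinite $\delta<\kappa_{i+1}$ for $\sigma^{i,i}$. We will show that the resulting tree $T$ lies in $K$ and satisfies $\sigma(T)\geq\delta$. This gives item 2. With $\delta=\kappa_i\cdot\omega$ and Lemma~\ref{lem:focus}, it also shows that $\sigma^{i,i}$ is unbounded on $K$. Both properties in item 1 are then decided by solving $\mathcal{G}$.

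Consider any of the components, say $\A^{j,i}$, where $(j,i)$ is now any of the four pairs. Let $\rk$ refer to $\A[T]$. We prove the following by induction on $\gamma$, for all positions $v$ of $\A[T]$ at a node $s$ with $\gamma\in H(s)$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that the copy of $v$ at which $\exists$ decides about the focus, in a phase of type $h$, has demand at least $\gamma$. If $\gamma<\kappa_{h+1}$ and $\gamma\leq\kappa_{i+1}$, then $1+\rk(v)\geq\gamma$.
\item Suppose that the copy of $v$ in focus has demand at least $\gamma$. If $\gamma<\kappa_{i+1}$, then $1+\rk(v)>\gamma$.
\end{enumerate}

For (a), fix $\xi<\gamma$. Let $\forall$ follow $F$, imagining that $\exists$ stays out of focus, until the match reaches a node $t$ with $\xi\in H(t)$. If he moves down, he uses (P3) to choose such a node. So $\exists$ is not forced into focus earlier; for $h=0$ this is because $\xi\in H(s)$. By (P2) the demands remain at least $\gamma$, and the match stays in $U$.

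If such a node is reached, at a position $w$, then the move into focus belongs to $F$ and leads to a demand of at least $\xi$. By (b) for $\xi$ we have $1+\rk(w)>\xi$. If it is never reached, then either $\exists$ gets stuck or the match is an infinite $F$-path, which $\forall$ wins in $\A^{j,i}[T]$. For $h=1$ this path has finitely many downward moves, by (P3). So for both $h=1$ and $h=2$ he also wins it in $\A[T]$. Now (R3) gives $1+\rk(v)>\xi$, and (a) follows.

Statement (b) is trivial for $\gamma=0$, so let $\gamma=1+\gamma'$. Following $F$, the player $\forall$ keeps the demand at least $\gamma$. He either wins without a simulated tick, or the first such tick starts a phase of type $i$. By (a) for $\gamma$, that tick leads into $Z^{\gamma'}$. Hence $\rk(v)>\gamma'$ by (R2), as required.

The initial demands are infinite and satisfy the hypotheses of (a) with $h=j$. So each of them is a lower bound on the corresponding rank at the root. \qed

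\proofof{Lemma~\ref{lem:blocks}}
For item 1, suppose that $\exists$ has a winning strategy $g$ from some $v\in\Psi(X)$ with a budget below $\alpha+\xi$.

Consider a $g$-guided match that ends in some $u\in X$. We claim that it has a $g$-guided continuation consisting of inner moves followed by one rising move. Along inner moves from $u$ the rank is at least $\alpha$, so the budgets have the form $\alpha+\xi'$ with $\xi'<\xi$. If the claim failed, then $g$ with the budgets $\xi'$ would win the inner game from $u$. This contradicts $\rkin(u)\geq\xi$.

Now play $g$ against a winning strategy for $\forall$ in the outer game. Whenever he starts a probe, let $\exists$ follow a continuation given by the claim. This yields a match of the outer game won by $\forall$, and a $g$-guided match of $\A[T]$. If there are finitely many probes, the two matches have the same winner. Otherwise the second match has infinitely many ticks, because of the locked mode. In both cases $g$ is not winning, a contradiction.

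For item 2, let $Y=Z^{\alpha+1}$. A winning strategy for $\exists$ in the inner game from $X$ allows no rising move, so it stays in the block until a move leaves $Y$. Hence $\rkin\geq\rk_Y$ on $X$, and $\rk_Y=\xi$ on $X$ by Lemma~\ref{lem:restrict}.

In the outer game from $Z^\lambda$, the player $\forall$ proceeds as follows. At a position of rank $\lambda$ in the free mode he starts a probe. At a position of higher rank he plays $f_\lambda$ until the next tick of $\A[T]$, which leads to a position of $Z^\lambda$ in the free mode. A probe can only end at a rank above $\lambda$, so this strategy is always defined. A match either ends in a probe that $\exists$ cannot or does not leave, or eventually follows $f_\lambda$ without ticks, or has priority $o$ infinitely often. In each case $\forall$ wins. \qed

\proofof{Lemma~\ref{lem:omega}}
Our expansions describe a colouring and a \emph{local plan}. This is a pair $(U,F)$ as in the definition of a $\forall$-plan, except that $F$ contains no falling move, and that only infinite paths of \emph{inner} $F$-moves have to be won by $\forall$. By following $F$ in the inner game we obtain from (R3):
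\begin{itemize}
\item[$(*)$] if every path of inner $F$-moves from $u$ to a position outside $U$ has at least $N$ ticks, then $\rkin(u)\geq N$.
\end{itemize}
An automaton can check that an expansion describes a local plan. It lets $\forall$ walk to any position, losing if he walks forever. There he either challenges one of the conditions on outgoing moves, or follows inner $F$-moves, where $\tk$ is replaced by $o$ and all priorities are then raised by one. By (R1) and Lemma~\ref{lem:summary}(1), these expansions form a basic class.

Define an automaton $\mathbb{B}$ with two copies $q^-$ and $q^+$ of each state of $\A$, and a state $\mathsf{end}$. In the first copy it follows inner moves backwards, without ticks, and at a marked position it may change to the second copy. There it follows inner $F$-moves, with their ticks. At a position outside $U$ it may change from the second copy to $\mathsf{end}$, in which it moves upwards without ticks. Let $\mathbb{D}$ and $c$ be given by Lemma~\ref{lem:count} for $\mathbb{B}$, and put $n(q,s):=\rk(q^-\leadsto\mathsf{end},s)$.

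Take the outer game for the set of marked positions, and allow $\exists$ to leave a probe at $(q,s)$ for the position $(q^-\leadsto\mathsf{end},s)$ of $\mathbb{D}$. Let $\sigma$ be the resulting rank function. All its ticks occur in $\mathbb{D}$, so $\sigma$ is one-way by Lemma~\ref{lem:summary}(3). It suffices to show that $\rho(T)\geq\omega$ iff $\sigma\geq\omega$ for some colouring and local plan on $T$.

Suppose that $\sigma\geq\omega$, and let $N<\omega$. Let $X$ be the set of marked positions all of whose inner descendants satisfy $n>N$. In the game for $\sigma$, the strategy $f_N$ keeps the rank above $N$ until the first tick. It therefore starts probes only in $X$, and it wins all matches that avoid $\mathbb{D}$. So $(q_I,\rt)\in\Psi(X)$.

Consider a path of inner $F$-moves from some $u\in X$ to a position outside $U$. Let $(q,s)$ be a position on it of least depth, so that the whole path lies in the subtree of $s$. From $(q^-,s)$ the automaton $\mathbb{B}$ can go back to $u$, follow the whole path, and climb to $(\mathsf{end},s)$. By Lemma~\ref{lem:count}, the path has at least $n(q,s)>N$ ticks. Hence $\rkin\geq N$ on $X$ by $(*)$, and Lemma~\ref{lem:blocks}(1) with $\alpha=0$ gives $\rho(T)\geq N$.

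Conversely, suppose that $\rho(T)\geq\omega$. Take the colouring induced by the intervals $(k^2,(k+1)^2]$ for $k<\omega$. Let $U$ consist of the positions whose rank lies in one of these intervals and is not its least element. At a position of rank $l$ in $U$, let $F$ contain all moves if it belongs to $\exists$, and the move of $f_{l-1}$ if it belongs to $\forall$. Along $F$ the rank drops only at ticks, and then by at most one. So no $F$-move is falling. Since the ranks in a block are bounded, the argument of Lemma~\ref{lem:cap} shows that $(U,F)$ is a local plan.

Let $(q,s)$ lie in the $k$-th block. A path of $\mathbb{B}$ from $(q^-,s)$ to the state $\mathsf{end}$ has to follow $F$ from rank $(k+1)^2$ to rank $k^2+1$, and so has at least $2k$ ticks. Hence $n(q,s)\geq\log_c(2k)$ for $k\geq1$. By Lemma~\ref{lem:blocks}(2), $\forall$ wins the outer game while starting probes only in the $k$-th block. So $\sigma\geq\log_c(2k)$ by (R3). As $k$ is arbitrary, $\sigma\geq\omega$. \qed

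\proofof{Proposition~\ref{prop:lower}}
Let $\psi(x)$ and $\chi(x)$ have closure ordinals $\alpha$ and $\beta$. Take a new variable $p$ and a new action $c$. We call a state \emph{major} if it satisfies $p$ and \emph{minor} otherwise. Relativise the modalities of $\psi$ to the minor states and those of $\chi$ to the major states, and compute their stages in these two submodels. A \emph{component} is a connected component of the minor submodel under the actions of $\psi$ and their converses. With $a$ ranging over these actions, put
\begin{align*}
\mathsf{done}(x)&:=[c]\bigl(p\lor x\lor\overline{\mu z\,\psi(z)}\bigr),\\
\mathsf{on}(x)&:=\mu y\,\Bigl(\overline p\land\bigl(\ld{\breve c}(p\land x)\lor\textstyle\bigvee_a\ld{a}y\bigr)\Bigr),\\
\varphi_+(x)&:=\bigl(\overline p\land\psi(x)\bigr)\lor\bigl(p\land\chi(x)\land\mathsf{done}(x)\bigr),\\
\varphi_\times(x)&:=\bigl(\overline p\land\psi(x)\land\mathsf{on}(x)\bigr)\lor\bigl(p\land\chi(x\land\mathsf{done}(x))\bigr).
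\end{align*}
A component is \emph{attached} to a major state if it contains a $c$-successor of that state. So $\mathsf{on}(x)$ holds exactly on the components attached to a major state in $x$.

Taking disjoint unions gives models $\mathbb{M}$ and $\mathbb{N}$ in which $\psi$ and $\chi$ need exactly $\alpha$ and $\beta$ steps. Let $\mathbb{S}$ have $\mathbb{N}$ as its major part. For each state of $\mathbb{N}$ add a separate minor copy of $\mathbb{M}$, with $c$-edges from that state to the whole copy.

In any model, the minor part of the iteration of $\varphi_+$ is that of $\psi$. So $\mathsf{done}$ holds everywhere from stage $\alpha$ on. The major part of stage $\alpha+\gamma$ then includes $\chi^\gamma$, and it is always included in $\chi^\beta$. Hence $\alpha+\beta$ steps suffice. In $\mathbb{S}$ no major state satisfies $\mathsf{done}$ before stage $\alpha$, so that all these steps are needed.

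For $\varphi_\times$, let $W_\gamma$ consist of $\chi^\gamma$ and the part of $\psi^\alpha$ that lies in components attached to $\chi^\gamma$. We have $W_\gamma\subseteq\varphi_\times^{\alpha\cdot\gamma}$, by induction on $\gamma$. The zero and limit cases are clear. Given the inclusion for $\gamma$, all states of $\chi^\gamma$ satisfy $x\land\mathsf{done}(x)$, so one more step adds $\chi^{\gamma+1}$. The components attached to it are then on, and $\alpha$ further steps add their part of $\psi^\alpha$. As $1+\alpha=\alpha$, this gives the inclusion for $\gamma+1$. Moreover $\varphi_\times(W_\beta)\subseteq W_\beta$, so $\alpha\cdot\beta$ steps suffice.

In $\mathbb{S}$ the same induction gives $W_\gamma=\varphi_\times^{\alpha\cdot\gamma}$. Indeed, for $\xi\leq\alpha$, the copy attached to a state of $\chi^{\gamma+1}\setminus\chi^\gamma$ contains exactly $\psi^\xi$ at stage $\alpha\cdot\gamma+1+\xi$. So this state first satisfies $\mathsf{done}$ at stage $\alpha\cdot(\gamma+1)$. There is such a state for every $\gamma<\beta$, and hence all $\alpha\cdot\beta$ steps are needed. \qed

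\proofof{Corollary~\ref{cor:guarded}}
The standard translation, with an equality as the guard $G$, turns a two-way formula into a guarded induction with the same stages. So it suffices to prove Proposition~\ref{prop:translate} for a guarded induction $\varphi$.

We use the usual tree codes. Fix a stock of names, twice as large as the greatest arity in $\varphi$. A label consists of a non-empty set of names, a set of atomic facts about them, and a tuple of these names of length $|\bar x|$, which matters only at the root. A tree codes a structure: occurrences of a name at adjacent nodes denote the same element, and the facts are those listed in the labels. We use two results from~\cite{GW,GHO}. First, every structure with a guarded tuple is guarded bisimilar to a coded structure with the tuple named at its root. Second, guarded bisimulations preserve formulas of guarded fixed point logic. Each stage consists of guarded tuples, so by induction such a bisimulation remains one when $X$ is interpreted by that stage on both sides. It thus suffices to consider root tuples of codes.

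The states of the automaton are subformulas of $\varphi$, in negation normal form, with an assignment of names to their free variables. Boolean connectives, equalities and inner fixed points are treated at the current node, as in the evaluation game. At a guarded quantifier, its owner walks through nodes that carry all assigned names, stops at a node that lists an instance of the guard, and extends the assignment accordingly. For an equality guard any suitable names of the node may be used. A player who walks forever loses. Relational atoms are checked by a similar walk of $\exists$, and negated ones by a walk of $\forall$. The nodes at which given elements are all named form a connected set, so these walks offer exactly the moves of the evaluation game. Finally, an atom $X\bar z$ leads by a tick to $\varphi$, with the names of $\bar z$ assigned to $\bar x$. As before, the root tuple lies in $\varphi^\alpha$ iff the initial position has rank below $\alpha$. \qed
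\end{document}
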